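# Lookahead Auctions with Random Handicaps

Claude

*Autonomous unpublished manuscript*

## Abstract

Ronen's lookahead auction picks a provisional winner without consulting the prior and then makes her a single take-it-or-leave-it offer. It earns half of the optimal revenue under arbitrary correlation. We show that choosing the provisional winner at random, still without consulting the prior, does strictly better. The resulting ascending auction earns $5/9$ of the optimal revenue for any number of bidders, and $e/(2e-1)\approx 0.613$ for two bidders.

Both guarantees hold against every mechanism in which truthful bidding is an ex post equilibrium. This benchmark can be larger than the optimal dominant-strategy revenue. We prove that no dominant-strategy mechanism guarantees more than $e/(2e-1)$ of it. For two bidders, this determines both the optimal approximation ratio of ascending auctions against this benchmark and the worst-case revenue gap between ex post and dominant-strategy implementation, which is $2-1/e$. For three or more bidders, we leave the optimal ratio between $5/9$ and $e/(2e-1)$.

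## 1 Introduction

When values are independent, Myerson's theory [10] describes the revenue-maximizing auction for a single item. When values are correlated, each bid carries information about the other bidders, and the optimal auction has no comparable description. Computing the optimal deterministic auction is NP-hard already for three bidders [11].

The standard simple alternative is Ronen's *lookahead auction* [12]. The seller runs an English auction until one bidder remains, and offers her the monopoly price of her conditional distribution. The prior is used only in this last step. The auction earns half of the optimal revenue, and this bound is tight.

Two lines of work have tried to improve on it. Dobzinski, Fu and Kleinberg [3] and Chen, Hu, Lu and Wang [1] keep the $k$ highest bidders and solve for the optimal auction among them. For $k=2$ this gives $\sqrt e/(1+\sqrt e)\approx0.622$ of the optimal dominant-strategy revenue, but the prior now determines which bidder is favored. Feldman, Gravin, Tang and Wald [7] keep a single provisional winner and let the seller pool ranges of values. Pooling gives $4/7$ for independent values, but does not improve on $1/2$ for correlated values. On the negative side, Ronen and Saberi [13] show that deterministic polynomial-time ascending auctions cannot guarantee more than $3/4$.

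This leaves a basic question about the lookahead format. Can some other prior-free choice of the provisional winner beat $1/2$ under arbitrary correlation?

### Handicap Auctions

We make one change to the lookahead auction. The English auction stops when two bidders remain, and a random handicap decides between them. With two bidders, our rule is as follows. If the values are $h\ge \ell$, the *lower* bidder is the provisional winner with probability
$$\frac{e}{2e-1}\left(1-e^{-\ell/h}\right).$$
The provisional winner then receives a monopoly offer as before. The rule does not depend on the prior and can be implemented with ascending prices.

### The Ex Post Benchmark

We compare against mechanisms in which truthful bidding is an *ex post equilibrium*: at every profile in the support of the prior, no bidder regrets her bid or her participation. These are the individually rational mechanisms with zero expected regret, the incentive criterion used in learning-based auction design [6]. Requiring participation ex post rules out the side bets of Crémer and McLean [2].

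Dominant-strategy mechanisms must satisfy the same constraints at all profiles. If the support is not a product set, this is a stronger requirement.

Ronen's argument gives $1/2$ against the ex post benchmark too, and we know of no better previous guarantee. The closest earlier result is by Dobzinski and Oren [4], who study a different relaxation of truthfulness in which the winner's price is still independent of her bid. They show that the lookahead auction gives $1/2$ for that relaxation. Building on Dobzinski and Uziely [5], they also show that dominant-strategy mechanisms can be limited to $e/(e+1)$.

### The Main Result

**Theorem 1.1.** *For every number of bidders, there is a handicap auction that earns at least $5/9$ of the optimal ex post revenue on every distribution. For two bidders, there is one that earns at least $e/(2e-1)$.*

**Theorem 1.2.** *For every $n\ge2$ and $\varepsilon>0$, there is a distribution over the values of $n$ bidders on which every dominant-strategy mechanism, deterministic or randomized, earns at most $e/(2e-1)+\varepsilon$ of the optimal ex post revenue.*

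Thus, with two bidders, a prior-free handicap and one monopoly offer achieve the best worst-case guarantee of any dominant-strategy mechanism. Theorem 1.1 also holds against the smaller dominant-strategy benchmark. There it breaks the barrier of $1/2$ for the lookahead format, although it does not improve on the prior-dependent auctions of [1].

The proof of Theorem 1.1 works with prices. Every ex post truthful mechanism is dominated in revenue by offering each bidder a random price that depends only on the other values. We cannot simply copy these prices, because outside the support several bidders may accept at once. Instead, we construct a prior-free base auction with a prescribed revenue at each profile. We then offer each benchmark price with just enough probability to make up what the base auction misses.

### Open Questions and Future Directions

We do not determine the optimal ratio for three or more bidders. Our auction never sells to the third-highest bidder, and allowing it to do so may improve on $5/9$. We also do not determine the best ratio of handicap auctions against the dominant-strategy benchmark, to which Theorem 1.2 does not apply.

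## 2 Model

A seller has one item and there are $n\ge2$ bidders. The profile of private values $v=(v_1,\dots,v_n)$ is drawn from a distribution $\mathcal D$ with finite support in $(0,\infty)^n$. A mechanism maps each bid profile $b$ to winning probabilities $x_i(b)\geq0$, with $\sum_i x_i(b)\le1$, and to expected payments $\pi_i(b)$.

**Definition 2.1.** A mechanism is *truthful at $v$* if for every bidder $i$ and bid $z$,
$$v_ix_i(v)-\pi_i(v)\ \ge\ \max\{0,\ v_ix_i(z,v_{-i})-\pi_i(z,v_{-i})\}.$$
It is *ex post truthful* if it is truthful at every $v$ in the support of $\mathcal D$. It is a *dominant-strategy mechanism* if it is truthful at every $v\in(0,\infty)^n$. We let $\mathrm{OPT}(\mathcal D)$ be the supremum of the expected revenue of ex post truthful mechanisms.

In an *ascending auction*, each bidder has a personal price that starts at zero. At each step the seller raises the price of an active bidder, who either accepts or leaves permanently. At the end, the seller may sell to an active bidder at her current price. These auctions induce dominant-strategy mechanisms, and are even obviously strategy-proof [8, 9].

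We rank the bidders by value, breaking ties in favor of the smaller index. The two highest-ranked bidders are the *finalists*, and we denote their indices by $a<b$. Let $r$ be the third-highest value, with $r=0$ if $n=2$. Whenever $i$ is a finalist, both $r$ and the identity of the other finalist, her *rival*, are determined by $v_{-i}$.

**Definition 2.2 (Handicap Auctions).** Let $F(v_a,v_b,r)\in[0,1]$ be nondecreasing in $v_a$, nonincreasing in $v_b$, and independent of $\mathcal D$. The *handicap auction* with rule $F$ proceeds as follows.

1. Draw $\theta$ uniformly from $[0,1]$. The provisional winner is $a$ if $\theta<F(v_a,v_b,r)$, and is $b$ otherwise.
2. Offer the provisional winner $i$ the price that maximizes expected revenue, conditioned on $\theta$, on $v_{-i}$, and on $i$ being the provisional winner.

## 3 Properties of the Mechanisms

### 3.1 The Prices of Ex Post Truthful Mechanisms

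We begin with the usual argument of Myerson [10], restricted to the support.

**Lemma 3.1.** *Let $(x,\pi)$ be ex post truthful. For every $i$ and $v_{-i}$ there is a random price $P_i=P_i(v_{-i})$ such that, for every $v$ in the support,*
$$\Pr[P_i\le v_i]=x_i(v)\qquad\text{and}\qquad \pi_i(v)\le \mathbb E\big[P_i\,\mathbf 1(P_i\le v_i)\big].$$
*Every finite value $z$ of $P_i$ is such that $(z,v_{-i})$ is in the support.*

**Proof.** Let $z_1<\dots<z_m$ be the values for which $(z_k,v_{-i})$ is in the support. Let $x^k$ and $\pi^k$ be the corresponding allocation and payment of bidder $i$, and set $x^0=\pi^0=0$.

Adding the two incentive constraints between consecutive values gives $x^k\ge x^{k-1}$. The downward constraint, or participation when $k=1$, gives
$$\pi^k-\pi^{k-1}\le z_k(x^k-x^{k-1}).$$
Let $P_i=z_k$ with probability $x^k-x^{k-1}$, and let $P_i=\infty$ otherwise. Summing the inequalities proves the lemma. ∎

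### 3.2 Implementation and Revenue of Handicap Auctions

**Claim 3.2.** *Every handicap auction can be run as an ascending auction.*

**Proof.** Use as price levels the values that appear in the support, followed by one level above all of them. A bidder's exit then reveals her value.

Start all prices at the lowest level. At each subsequent level, raise the active bidders one at a time in decreasing order of index, and stop as soon as two remain. These are the finalists, and $r$ is now known.

Let $u,w$ be the current prices of $a,b$. If $\theta<F(u,w,r)$, raise the price of $b$ by one level. Otherwise, raise the price of $a$. Repeat until one of them leaves. If $b$ leaves, then $v_b=w$ and $v_a\ge u$, so $\theta<F(v_a,v_b,r)$. If $a$ leaves, then $v_a=u$ and $v_b\ge w$, so $\theta\ge F(v_a,v_b,r)$. In both cases the survivor is the provisional winner.

With any value below her current price, the survivor would have left earlier. Hence her conditional monopoly price is at least her current price, and the final offer is one more ascending step. If the conditioning event has probability zero, we sell at the current price. ∎

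For a nondecreasing function $G:(0,\infty)\to[0,\infty)$, write
$$\mathrm{pay}(G,z)=zG(z)-\int_0^zG(t)\,dt$$
for its Myerson payment. This expression is linear in $G$. A step of height $c$ at price $p$ contributes $cp$ once it is reached.

The next lemma uses the threshold rounding behind the equivalence of randomized and deterministic two-bidder auctions [3, 11].

**Lemma 3.3.** *Let $Y_a,Y_b$ be nonnegative functions of $(v_a,v_b,r)$ that do not depend on $\mathcal D$. Suppose that $Y_i$ is nondecreasing in $v_i$ and that $Y_a+Y_b\le1$. Then there is a handicap auction with the following property.*

*Fix any $\mathcal D$ and any nonnegative nondecreasing functions $G_i(\cdot\,;v_{-i})$ such that $G_i(v_i;v_{-i})\le Y_i(v_a,v_b,r)$ whenever $i$ is a finalist. The auction earns at least*
$$\mathbb E_{v\sim\mathcal D}\big[\mathrm{pay}(G_a,v_a)+\mathrm{pay}(G_b,v_b)\big].$$

**Proof.** Define $F(u,w,r)=\sup_{z\ge w}Y_a(u,z,r)$. This rule has the required monotonicity, and $F\ge Y_a$. For $z\ge w$ we have
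$$Y_a(u,z,r)\le 1-Y_b(u,z,r)\le1-Y_b(u,w,r),$$
so also $1-F\ge Y_b$.

Set $U_a=\theta$ and $U_b=1-\theta$. Consider replacing the monopoly offer to bidder $i$ by
$$q_i=\inf\{t:G_i(t)>U_i\}.$$
This price depends only on $\theta$ and $v_{-i}$, so the replacement cannot increase the expected revenue.

If $i$ is a finalist and $U_i<G_i(v_i)$, then $i$ is the provisional winner and accepts $q_i$. Her expected payment at $v$ is therefore at least
$$\mathbb E_\theta\big[q_i\,\mathbf 1(U_i<G_i(v_i))\big]=\int_0^{v_i}\big(G_i(v_i)-G_i(t)\big)\,dt=\mathrm{pay}(G_i,v_i).\qquad∎$$

## 4 Revenue Guarantees of Handicap Auctions

We now prove Theorem 1.1. Let $h\ge\ell\ge r$ be the values of the two finalists. Our base auction will collect revenue proportional to
$$\tau(v_a,v_b)=\max\big\{r,\ \ell e^{-\ell/h}\big\}.$$
We omit $r$ from the notation when it is fixed.

**Observation 4.1.** *We have $r\le\tau\le\ell$. For fixed $w\ge r$, the function $\tau(z,w)$ is nondecreasing in $z\geq r$, and $\tau(z,w)/z$ is nonincreasing.*

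**Proof.** The bounds are immediate. Both monotonicity properties hold for the constant $r$ and are preserved by maxima, so it suffices to check the second term.

For $z\le w$ this term is $ze^{-z/w}$. For $z\ge w$ it is $we^{-w/z}$. Both properties follow because $e^{-\sigma}$ decreases and $\sigma e^{-\sigma}$ increases on $[0,1]$. ∎

### 4.1 A Reduction to Base Auctions

**Definition 4.2.** A *base with surplus* $\kappa\in(0,1)$ is a pair of nonnegative functions $\beta_a,\beta_b$ of $(v_a,v_b,r)$. Each $\beta_i$ is nondecreasing in $v_i$ and is zero for $v_i<r$. Whenever $v_a,v_b\ge r$, they satisfy:

1. $\mathrm{pay}(\beta_a,v_a)+\mathrm{pay}(\beta_b,v_b)=\tau$, where each $\beta_i$ is viewed as a function of $v_i$.
2. $\tau\cdot\left(\dfrac1{v_a}+\dfrac1{v_b}\right)-\beta_a-\beta_b\ \ge\ \kappa$.

To see why the second condition arises, suppose that the benchmark charges finalist $i$ her full value. The base collects $\tau$, so matching the benchmark requires an additional allocation weight of $1-\tau/v_i$. The second condition says that the base and both additional weights sum to at most $2-\kappa$.

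**Proposition 4.3.** *If there is a base with surplus $\kappa$, then some handicap auction earns at least $\mathrm{OPT}(\mathcal D)/(2-\kappa)$ for every $\mathcal D$.*

**Proof.** Let $\rho=1/(2-\kappa)$ and define
$$Y_i=\rho\left(\beta_i+1-\frac{\tau}{v_i}\right).$$
By Observation 4.1, $Y_i$ is nonnegative and nondecreasing in $v_i$. The second condition of Definition 4.2 gives $Y_a+Y_b\le1$. We use the handicap auction that Lemma 3.3 provides.

Fix $\mathcal D$ and an ex post truthful mechanism $(x,\pi)$, with prices $P_i$ from Lemma 3.1. For a finalist $i$ whose rival has value $w$, define
$$G_i(z)=\rho\left(\beta_i(z)+\mathbb E\left[\left(1-\frac{\tau(P_i,w)}{P_i}\right)\mathbf 1(r\le P_i\le z)\right]\right).$$
The function $1-\tau(p,w)/p$ is nonnegative and nondecreasing in $p\ge r$. Hence $G_i$ is nondecreasing and bounded by $Y_i$, as Lemma 3.3 requires.

Fix $v$ in the support, and write $\tau=\tau(v_a,v_b)$. For each finalist $i$,
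$$
\begin{aligned}
\frac1\rho\,\mathrm{pay}(G_i,v_i)
&=\mathrm{pay}(\beta_i,v_i)+\mathbb E\big[(P_i-\tau(P_i,w))\,\mathbf 1(r\le P_i\le v_i)\big]\\
&\ge\mathrm{pay}(\beta_i,v_i)+\mathbb E\big[(P_i-\tau)\,\mathbf 1(P_i\le v_i)\big]\\
&\ge\mathrm{pay}(\beta_i,v_i)+\pi_i(v)-\tau x_i(v).
\end{aligned}
$$
The first inequality uses the monotonicity of $\tau$, and the fact that $P_i-\tau<0$ when $P_i<r$. The second inequality is Lemma 3.1.

Every other bidder $j$ has $v_j\le r\le\tau$, so her participation constraint gives $\pi_j(v)-\tau x_j(v)\le0$. Therefore
$$\frac1\rho\sum_{i\in\{a,b\}}\mathrm{pay}(G_i,v_i)\ \ge\ \tau+\sum_{j=1}^n\big(\pi_j(v)-\tau x_j(v)\big)\ \ge\ \sum_{j=1}^n\pi_j(v).$$
Taking expectations and applying Lemma 3.3 completes the proof. ∎

### 4.2 The Proof for Two Bidders

**Lemma 4.4.** *For $r=0$ there is a base with surplus $1/e$.*

**Proof.** Let $\sigma=\ell/h$. Give the lower-ranked finalist weight zero, and give the higher-ranked finalist weight
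$$\beta=(1+\sigma)e^{-\sigma}-\frac1e.$$
This weight is positive and decreasing in $\sigma\in(0,1]$. Hence each finalist's weight is nondecreasing in her own value.

An antiderivative of $(1+\ell/t)e^{-\ell/t}$ is $te^{-\ell/t}$. The higher-ranked finalist therefore pays
$$h\beta-\left(he^{-\sigma}-\frac he\right)=\ell e^{-\sigma}=\tau.$$
Finally,
$$\tau\left(\frac1h+\frac1\ell\right)-\beta=(1+\sigma)e^{-\sigma}-\beta=\frac1e.\qquad∎$$

Proposition 4.3 now gives $\rho=e/(2e-1)$. In this case $Y_a+Y_b=1$, and for the lower-ranked bidder $Y_i=\rho(1-e^{-\ell/h})$. This is the rule stated in the introduction.

### 4.3 An Outline of the Proof for More Bidders

With a third bidder, the base must collect at least $r$. Collecting this amount from the highest bidder alone is too costly. If $\ell=r$, she needs weight $1$ as soon as she ranks first. By monotonicity she keeps that weight as $h$ grows, and the surplus tends to zero.

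We therefore let the finalists share the burden when their values are close to $r$. Normalize $r=1$. A finalist whose rival has value $w<\sqrt5$ receives weight $1/(2w)$ at price $1$, even if she ranks second. The higher-ranked finalist supplies the rest of $\tau$. Appendix A verifies that this construction has the following guarantee.

**Lemma 4.5.** *For $r>0$ there is a base with surplus $1/5$.*

Proposition 4.3 gives $\rho=5/9$, which completes the proof of Theorem 1.1.

## 5 The Upper Bound: Ex Post Beats Dominant Strategies

We now prove Theorem 1.2. As in [5], the low-order bits of a bidder's value encode the right price for her opponent. In our construction both bidders carry such information, and the benchmark often sells to the lower bidder.

Exactly one bidder can afford her price at each profile in the support. However, most prices can be paired so that both bidders can afford them at some profile outside the support. A dominant-strategy mechanism can then use only one price from each pair.

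### 5.1 The Distribution

We first consider two bidders. Fix $\gamma>1$ and an integer $m\ge1$. For integers $k$, define
$$\Delta_k=\gamma^{-k}-\gamma^{-k-1},\qquad E_k=\exp\big(\gamma^{-k-5}\big).$$
Choose an integer $M\ge m+2$ with $\Delta_{-M}\ge1$. We use the following *labels* and weights:

- For $k=0,\dots,m-1$, the labels $k$ and $-k-2$ have weight $\omega_k=\omega_{-k-2}=E_k-E_{k+1}$.
- The label $M$ has weight $\omega_M=E_m$.

The total weight is $2E_0-E_m$. Let $S_k$ be the total weight of the labels greater than $k$. For every label $d$ we have $M>-d$, so $S_{-d}>0$.

**Claim 5.1.** *For every label $d$, we have $\omega_d\le\Delta_{-d}S_{-d}$.*

**Proof.** Let $0\le k<m$. Telescoping gives $S_{k+2}\ge E_{k+3}$. Also,
$$E_k/E_{k+3}\le\exp(1-\gamma^{-3})\le\gamma^3.$$
By the mean value theorem,
$$E_k-E_{k+1}\le E_k\Delta_{k+5}=\gamma^{-3}E_k\Delta_{k+2}\le \Delta_{k+2}S_{k+2}.$$
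This proves the claim for $d=-k-2$. It also proves it for $d=k$, because $\Delta$ and $S$ are nonincreasing in their index. For $d=M$, use $\Delta_{-M}\ge1$ and $S_{-M}\ge\omega_M$. ∎

For each integer $t$, choose distinct numbers $\langle t,d\rangle\in(\gamma^t,\gamma^{t+1})$, one for each label $d$. We call $t$ the *level* of this value.

Fix a large integer $N$. For every choice of a *target* bidder $i$, a level $t\in\{1,\dots,N\}$, and labels $d,d'$ with $d'>-d$, include the profile
$$v_j=\langle t,d\rangle,\qquad v_i=\langle t+d,d'\rangle,$$
where $j$ is the other bidder. Give this profile mass
$$\gamma^{-t-d}\,\omega_d\cdot\frac{\omega_{d'}}{S_{-d}}.$$
The distribution $\mathcal D$ is proportional to these masses. We compute all revenues without normalizing, which does not affect their ratio.

**Claim 5.2.** *Some deterministic ex post truthful mechanism has revenue $2N(2E_0-E_m)$.*

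**Proof.** If a bidder's opponent bids $\langle t,d\rangle$, set her price to $\gamma^{t+d}$. For any other bid of the opponent, set it to $\infty$. If exactly one bidder bids at least her price, sell to her at that price. Otherwise, do not sell.

At a profile in the support, the target can afford her price. The other bidder faces the price $\gamma^{t+d+d'}\ge\gamma^{t+1}$, which exceeds her value. Neither bidder can change her own price, so neither gains by deviating.

After summing over $d'$, each triple $(i,t,d)$ contributes revenue $\omega_d$. ∎

### 5.2 The Revenue of Dominant-Strategy Mechanisms

For a bidder $i$, an integer $t$ and a label $d$, let the *line* $(i,t,d)$ consist of the profiles in the support at which $i$'s opponent has value $\langle t,d\rangle$. A line can be nonempty only if $-M\le t\le N+M$.

**Claim 5.3.** *On the line $(i,t,d)$, all values of bidder $i$ are below $\gamma^{t+d+1}$. Every posted price for bidder $i$ earns at most $\gamma\omega_d$ on this line.*

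**Proof.** At the profiles whose target is $i$, her value has level $t+d$. These profiles have total mass at most $\gamma^{-t-d}\omega_d$.

At a profile whose target is the opponent, $v_i=\langle t-c,c\rangle$ for some label $c$ with $d>-c$. By Claim 5.1, its mass is
$$\gamma^{-t}\omega_c\,\omega_d/S_{-c}\ \le\ \gamma^{-t}\omega_d\,\Delta_{-c}.$$
Thus, for each $k<d$, the mass at level $t+k$ is at most $\gamma^{-t}\omega_d\Delta_k$. There is no mass above level $t+d$.

By telescoping, for every $k\le d$ the mass at levels $t+k$ and higher is at most $\gamma^{-t-k}\omega_d$. A price in $[\gamma^{t+k},\gamma^{t+k+1})$ therefore earns at most $\gamma\omega_d$. ∎

**Proof of Theorem 1.2.** Let $(x,\pi)$ be a dominant-strategy mechanism. Its allocation $x_i$ is nondecreasing in $v_i$, also outside the support. Let $y(i,t,d)$ be the allocation of bidder $i$ when she bids $\gamma^{t+d+1}$ and her opponent bids $\langle t,d\rangle$.

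On the line $(i,t,d)$, the price from Lemma 3.1 is finite with probability at most $y(i,t,d)$. By Claim 5.3, the total revenue is at most
$$\gamma\sum_{(i,t,d)\text{ nonempty}}\omega_d\,y(i,t,d).\tag{1}$$

For $0\le k<m$ and $j\ne i$, pair the line $(i,t,k)$ with the line $(j,t+k+1,-k-2)$. Their labels have the same weight $\omega_k$. Consider the profile
$$v_i=\langle t+k+1,-k-2\rangle,\qquad v_j=\langle t,k\rangle.$$
Here $v_i>\gamma^{t+k+1}$ and $v_j>\gamma^t$. Monotonicity and feasibility give
$$y(i,t,k)+y(j,t+k+1,-k-2)\le x_i(v)+x_j(v)\le1.$$

For fixed $i$ and $k$, a pair contains a nonempty line only if $-2M\le t\le N+M$. For the lines with label $M$, we use $y\le1$. Hence (1) is at most
$$2\gamma(N+3M+1)\left(\sum_{k=0}^{m-1}\omega_k+\omega_M\right)=2\gamma(N+3M+1)E_0.$$
By Claim 5.2, the mechanism earns at most the following fraction of $\mathrm{OPT}(\mathcal D)$:
$$\gamma\cdot\frac{N+3M+1}{N}\cdot\frac{E_0}{2E_0-E_m}.$$
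Choose $\gamma$ close to $1$, so that $E_0$ is close to $e$. Next choose $m$ large, so that $E_m$ is close to $1$. Finally choose $N$ much larger than $M$. The fraction is then at most $e/(2e-1)+\varepsilon/2$.

For $n>2$, add bidders whose values are always $\delta>0$. The mechanism of Claim 5.2 can ignore them. In a dominant-strategy mechanism they pay at most $\delta$ in total, and the bound above still applies to the first two bidders. Taking $\delta$ small enough completes the proof. ∎

## Appendix A: Proof of Lemma 4.5

Definition 4.2 is invariant under scaling all values by a common factor, so we assume $r=1$.

### A.1 The Weights and Their Payments

For $w\ge1$, define
$$\mu(w)=\begin{cases}1/(2w)&\text{if }w<\sqrt5,\\0&\text{otherwise,}\end{cases}\qquad\qquad \varphi_w(t)=\tau(t,w)-\mu(t).$$
The function $\varphi_w$ is nondecreasing and right-continuous.

Consider a finalist with value $z\ge1$ whose rival has value $w$. If she ranks below her rival, her weight is $\mu(w)$. If she ranks above her rival, her weight is
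$$\mu(w)+\frac{\tau(w,w)-2\mu(w)}{w}+\int_{(w,z]}\frac{d\varphi_w(t)}{t}.$$
Since $\tau(w,w)\ge1\ge2\mu(w)$, her weight is nonnegative and nondecreasing in $z$.

The lower-ranked finalist has a single step, at price $1$, and pays $\mu(h)$. The higher-ranked finalist pays
$$\mu(\ell)+\big(\tau(\ell,\ell)-2\mu(\ell)\big)+\big(\varphi_\ell(h)-\varphi_\ell(\ell)\big)=\tau(h,\ell)-\mu(h).$$
The payments sum to $\tau$, so the first condition of Definition 4.2 holds.

### A.2 The Surplus

The left-hand side of the second condition equals $A-L$, where
$$
\begin{aligned}
A&=\tau(h,\ell)\left(\frac1h+\frac1\ell\right)-\frac{\tau(\ell,\ell)}{\ell}-\int_{(\ell,h]}\frac{d\tau(t,\ell)}{t},\\
L&=\mu(h)+\mu(\ell)\left(1-\frac2\ell\right)-\int_{(\ell,h]}\frac{d\mu(t)}{t}.
\end{aligned}
$$

We first compute $A$. As a function of $h$, it starts at $\tau(\ell,\ell)/\ell$ and has derivative
$$\frac1\ell\frac{\partial\tau}{\partial h}-\frac{\tau}{h^2}.$$
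This derivative is zero where $\tau=\ell e^{-\ell/h}$, and is $-1/h^2$ where $\tau=1$.

If $\ell\ge e$, the first case always holds, so $A=1/e$. If $\ell<e$, then $\tau=1$ exactly when $1/h\ge(\ln\ell)/\ell$, so
$$A=\max\left\{\frac1h,\ \frac{\ln\ell}{\ell}\right\}.$$

It remains to show that $A-L\ge1/5$. Write $s=1/\ell$ and $u=1/h$, so that $u\le s\le1$.

**Case I: $\ell\ge\sqrt5$.** Here $L=0$. Since $(\ln\ell)/\ell$ increases to $1/e$ on $[1,e]$, we have $A\ge(\ln\sqrt5)/\sqrt5>1/5$.

**Case II: $\ell\le h<\sqrt5$.** Here
$$L=\frac u2+\frac s2-s^2+\frac{s^2-u^2}{4}.$$
Using $A\ge u$,
$$A-L\ \ge\ u^2+\frac{(s-u)\big(3(s+u)-2\big)}{4}.$$
Since $s\ge u>1/\sqrt5>1/3$, the second term is nonnegative and the first exceeds $1/5$.

**Case III: $\ell<\sqrt5\le h$.** The jump of $\mu$ at $\sqrt5$ contributes $1/10$ to $L$, so
$$L=\frac s2-s^2+\frac{s^2-1/5}{4}+\frac1{10}=\frac s2-\frac{3s^2}{4}+\frac1{20}.$$
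We have $A\ge s\ln(1/s)$. The standard inequality $\ln(1/s)\ge2(1-s)/(1+s)$ for $0<s\le1$ now gives
$$A-L-\frac15\ \ge\ \frac{2s(1-s)}{1+s}-\frac{(1-s)(3s+1)}{4}=\frac{(1-s)^2(3s-1)}{4(1+s)}.$$
This is nonnegative because $s>1/\sqrt5>1/3$.

The surplus is at least $1/5$ in all three cases, which proves Lemma 4.5. ∎
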